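# Self-Screening in Dipolar Spin Ice: the Exact Range of the Residual Interaction and the Failure of Sharp Cut-Offs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar interactions lift the ice-rule degeneracy of (111) Ising pyrochlores only weakly, yet truncating them produces spurious order. We give sharp analytical results on both effects. On ice-rule states the dipolar interaction is exactly equivalent to a pair interaction decaying as $r^{-7}$, which improves the known $r^{-5}$. This exponent is optimal, and the best interaction of range $R$ reproduces ice-state energy differences with an error of exact order $R^{-4}$ per flipped spin. We also prove that the spurious mean-field order does not end at any finite cut-off. For almost every sharp cut-off radius $R$, and any nearest neighbor exchange, the ordering wave vector is not the X point. Assuming the numerically observed maximum of the untruncated spectrum, in a precise form stated below, the soft mode lies asymptotically at distance $3.342/R$ from X, whereas a smooth cut-off gives X exactly.

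## I. INTRODUCTION

In the pyrochlore magnets Ho₂Ti₂O₇ and Dy₂Ti₂O₇, each moment points into or out of the two tetrahedra that share it. A ferromagnetic nearest neighbor coupling selects the states with two moments in and two out on every tetrahedron. These are the ice rules, and they leave an extensive entropy [1,2]. The dominant coupling in both materials is, however, the long range dipolar interaction [3], which might be expected to remove that entropy at a temperature of the order of its nearest neighbor strength $D$.

Gingras and den Hertog [4] studied this problem by computing the largest eigenvalue of the mean-field interaction matrix, with the dipolar sum stopped at the $N_c$-th neighbor. For $N_c=1000$ they found an almost flat spectrum with a weak maximum at the X point $(2\pi/a)(0,0,1)$. For $N_c\lesssim100$ they found spurious ordering wave vectors that depend on $N_c$. Monte Carlo simulations [5] and Ewald sums [6] confirmed the order at X. A similar sensitivity to the cut-off was later seen numerically in a garnet model [7].

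Isakov, Moessner and Sondhi [8] explained the flatness. They showed that the dipolar interaction differs by $O(r^{-5})$ from a projector that annihilates ice states. The dumbbell model [9] gives the same remainder. McClarty *et al.* [10] found exponential screening for a special family of chain states, while quoting $r^{-5}$ for general ice states. To our knowledge this is the best exponent available. These works leave the following question open.

> *What is the true range of the dipolar interaction among ice states, and is there a distance beyond which the dipolar sum can be cut off without changing the ordering wave vector?*

We show that the true decay is $r^{-7}$, and that no faster decay is possible. The answer to the second part is negative for a sharp cut-off. The number of lattice points near the cut-off sphere fluctuates strongly enough to push the maximum away from X for almost every $N_c$.

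Section II sets up the mean-field theory and derives the estimates on truncated sums that we need. Section III proves the two theorems, and Section IV discusses them.

## II. MEAN-FIELD THEORY

We measure lengths in units of $a/4$, so that $r_{\rm nn}=\sqrt2$. The sites are $\mathbf r_a+\Lambda$, where

$$\Lambda=\{(x,y,z)\in(2\mathbb Z)^3:\ x+y+z\in4\mathbb Z\}$$

and $\mathbf r_0,\dots,\mathbf r_3=(0,0,0),(0,1,1),(1,0,1),(1,1,0)$. The unit cell has volume 16. The reciprocal lattice $\Lambda^*$ consists of $\pi/2$ times the integer vectors whose entries all have the same parity.

The moment at site $i$ is $\sigma_i\mathbf s_i/\sqrt3$, with $\sigma_i=\pm1$ and $\mathbf s_i=((-1)^x,(-1)^y,(-1)^z)$. The two tetrahedra containing $i$ are centered at $\mathbf r_i\pm\mathbf s_i/2$. An ice state has $\sum\sigma_i=0$ on every tetrahedron. The Hamiltonian of Ref. [4] is

$$H=J_{\rm nn}\sum_{\langle ij\rangle}\sigma_i\sigma_j+\sum_{i<j}K_{ij}\sigma_i\sigma_j,\qquad K_{ij}=-g\,\frac{\mathbf s_i\cdot Y(\hat{\mathbf r}_{ij})\,\mathbf s_j}{r_{ij}^3},\tag{2.1}$$

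with $Y(\mathbf n)=3\mathbf n\mathbf n^{T}-1$ and $g=2\sqrt2D/3$. Theorem 1 below uses only Eq. (2.1). The rest of this section prepares for Theorem 2.

With the dipolar sum cut off at radius $R$, the quadratic mean-field free energy has kernel $T-\mathcal J_R(\mathbf q)$ [4,11], where

$$\mathcal J_R^{ab}(\mathbf q)=-2J_{\rm nn}(1-\delta_{ab})\cos\mathbf q\cdot(\mathbf r_b-\mathbf r_a)+g\sum_{\substack{\mathbf r\in\Lambda+\mathbf r_b-\mathbf r_a\\0<r\le R}}\frac{\mathbf s_a\cdot Y(\hat{\mathbf r})\mathbf s_b}{r^3}\,e^{i\mathbf q\cdot\mathbf r}.\tag{2.2}$$

This matrix is real and symmetric. Let $\lambda_R(\mathbf q)$ be its largest eigenvalue. The maximum of $\lambda_R$ is the mean-field $T_c(R)$, and a maximizer is an ordering wave vector $\mathbf q_{\rm ord}$. For $\mathbf q\notin\Lambda^*$ we define $\mathcal J_\infty$ by the Ewald prescription, that is, with a factor $e^{-\epsilon r^2}$ and $\epsilon\to0$.

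Put $\mathbf X=(0,0,\pi/2)$. At $\mathbf q=\mathbf X$ the entries whose separations have odd $z$ vanish. The cubic operations that permute the $\mathbf s_a$ then make $\mathcal J_R(\mathbf X)$ a sum of two identical $2\times2$ blocks, with eigenvectors

$$(1,0,0,\mp1)/\sqrt2,\qquad(0,1,\mp1,0)/\sqrt2.\tag{2.3}$$

The upper signs give the *ice doublet*. The entries inside the blocks have even $z$, so they are even functions of $\mathbf q-\mathbf X$.

We write $A\lesssim B$ for $|A|\le CB$ with a constant $C$. A property holds for *almost all* $R$ if the exceptions in $[\rho,2\rho]$ have measure $o(\rho)$. Limits for almost all $R$ are meant in the same sense. The squared neighbor distances are integers and include every $4n+2$, so this is the same as holding for a set of $N_c$ of density one.

**The truncation error.** Let $j_l$ be the spherical Bessel functions and $F(x)=3j_1(x)/x=3(\sin x-x\cos x)/x^3$. We use the identities

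$$\int\frac{d\mathbf n}{4\pi}\,Y(\mathbf n)e^{i\mathbf k\cdot\mathbf n}=-j_2(k)Y(\hat{\mathbf k}),\qquad\int_x^\infty\frac{j_2(t)}t\,dt=\frac{F(x)}3.\tag{2.4}$$

They show that $Y(\hat{\mathbf r})/r^3$, restricted to $r>R$, has Fourier transform $-(4\pi/3)Y(\hat{\mathbf p})F(pR)$. This factor is familiar from simulations of polar liquids [12]. If $R$ is averaged with a smooth, compactly supported probability density, the transform decays rapidly. Poisson summation then gives

$$\langle\mathcal J_R^{ab}(\mathbf q)\rangle-\mathcal J_\infty^{ab}(\mathbf q)=\frac{\pi g}{12}\sum_{\mathbf p\in\mathbf q+\Lambda^*}\varepsilon_{ab}(\mathbf p)\;\mathbf s_a\cdot Y(\hat{\mathbf p})\mathbf s_b\;\langle F(pR)\rangle,\tag{2.5}$$

where $\varepsilon_{ab}(\mathbf p)=e^{-i(\mathbf p-\mathbf q)\cdot(\mathbf r_b-\mathbf r_a)}=\pm1$. In particular, $\mathcal J_\infty$ is smooth away from $\Lambda^*$.

For an average of width $\delta$ and $p$ bounded below, $\langle F(pR)\rangle\lesssim(pR)^{-2}(1+\delta p)^{-4}$. Consecutive shells are at least of order $1/R$ apart. We may therefore average with $\delta\asymp1/R$ inside the gap containing $R$, which leaves $\mathcal J_R$ unchanged. Uniformly in the first Brillouin zone, this gives

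$$\mathcal J_R(\mathbf q)=\mathcal J_\infty(\mathbf q)+\frac{\pi g}3F(qR)\,\Theta(\hat{\mathbf q})+O(1/R),\qquad\Theta^{ab}=\tfrac14\,\mathbf s_a\cdot Y(\hat{\mathbf q})\mathbf s_b.\tag{2.6}$$

The matrix $\Theta$ annihilates $(1,1,1,1)$ and has eigenvalues $2,-1,-1$ on the orthogonal complement. By Eq. (2.5), $\mathcal J_\infty+(\pi g/3)\Theta$ has a limit at $\mathbf q=0$. That limit is invariant under permutations of the sublattices, so it is a scalar on each of these two subspaces. Now $\pi g/3\approx0.987D$ and $-0.0862<F\le1$. Setting $\lambda_\Gamma=\limsup_{\mathbf q\to0}\lambda_\infty(\mathbf q)$, we obtain

$$\lambda_R(\mathbf q)\le\lambda_\Gamma+0.0852D+o(1)\qquad(\mathbf q\to0,\ R\to\infty).\tag{2.7}$$

Near X we need a finer expansion. It involves the signed lattice point counts

$$\nu^{ab}(R)=\frac1R\sum_{\mathbf r\in\Lambda+\mathbf r_b-\mathbf r_a,\ r\le R}e^{i\mathbf X\cdot\mathbf r}.$$

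By symmetry $\nu^{aa}=\nu_0$ and $\nu^{03}=\nu^{12}=\nu_1$, and the entries outside the two blocks vanish.

We will use two published results. Let $r_3(m)$ count the representations of $m$ as a sum of three squares. Then [13]

$$\sum_{m\le x}r_3(m)^2\sim\frac{8\pi^4}{21\zeta(3)}\,x^2.\tag{2.8}$$

For $\omega_m=(\pi/2)\sqrt m$, the Montgomery–Vaughan inequality [14] gives

$$\frac1\rho\int_\rho^{2\rho}\Big|\sum_ma_me^{i\omega_mR}\Big|^2dR\lesssim\sum_m|a_m|^2\Big(1+\frac{\sqrt m}\rho\Big).\tag{2.9}$$

**Lemma 1.** *For almost all $R$, uniformly in $k\le R/2$,*

$$R^2\big[\mathcal J_R-\mathcal J_\infty\big]^{ab}(\mathbf X+\mathbf k/R)=-g\,j_2(k)\;\mathbf s_a\cdot Y(\hat{\mathbf k})\mathbf s_b\;\nu^{ab}+O\big(U(R)(1+k)^{7/4}\big),\tag{2.10}$$

*where $U\ge1$ and the mean of $U^2$ over $[\rho,2\rho]$ is bounded independently of $\rho$.*

*Proof.* Let $R\in[\rho,2\rho]$ and $\delta=1/(\rho\log\rho)$. Discard the radii within $\delta$ of a shell, which have measure $O(\rho/\log\rho)$. For the other radii we may average over $R+\delta t$, where $t$ has a smooth even density $\eta$ on $[-1,1]$, without changing any lattice sum.

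Insert $F(x)=-3\cos x/x^2+3\sin x/x^3$ in Eq. (2.5). Shifting $\mathbf p\in\mathbf X+\Lambda^*$ by $\mathbf k/R$ changes the phase $pR$ by $\mathbf k\cdot\hat{\mathbf p}+O(k^2/pR)$. It changes the amplitude $Y(\hat{\mathbf p})/p^2$ by $O(k/p^3R)$. All terms are damped by $(1+\delta p)^{-4}$, and $\sum_{\mathbf p}p^{-3}(1+\delta p)^{-4}\lesssim\log\rho$. The left side of Eq. (2.10) is therefore

$$-\frac{\pi g}4\,{\rm Re}\sum_{\mathbf p\in\mathbf X+\Lambda^*}\varepsilon_{ab}(\mathbf p)\;\mathbf s_a\cdot Y(\hat{\mathbf p})\mathbf s_b\;e^{i\mathbf k\cdot\hat{\mathbf p}}\,\frac{e^{ipR}\hat\eta(\delta p)}{p^2}+O\Big((1+k^2)\frac{\log\rho}\rho\Big).$$

The error here is $O((1+k)^{7/4})$. Poisson summation for the ball gives, in the same way,

$$\nu^{ab}=-\frac\pi4\sum_{\mathbf p}\varepsilon_{ab}(\mathbf p)\,\frac{\cos(pR)\,\hat\eta(\delta p)}{p^2}+O\Big(\frac{\log\rho}\rho\Big).$$

Split $\mathbf s_a\cdot Y(\mathbf n)\mathbf s_b\,e^{i\mathbf k\cdot\mathbf n}$ into its spherical mean and a remainder $\phi_{\mathbf k}(\mathbf n)$ of mean zero. By Eq. (2.4), the mean produces the main term of Eq. (2.10). It remains to bound

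$$\Psi(\mathbf k,R)=\sum_m\frac{b_{\mathbf k}(m)\,\hat\eta(\delta\omega_m)}{\omega_m^2}\,e^{i\omega_mR},\qquad b_{\mathbf k}(m)=\sum_{\mathbf n\in\mathbb Z^3,\ n^2=m}\varepsilon(\mathbf n)\,\phi_{\mathbf k}(\hat{\mathbf n}).$$

Here $\mathbf p=\pi\mathbf n/2$, and $\varepsilon$ takes the values $0,\pm1$ and has period 4 in each coordinate. For $K\ge1$ and $k\lesssim K$ we claim that

$$\sum_{M\le m\le2M}|b_{\mathbf k}(m)|^2\lesssim\min(M^2,\ K^8M^{3/2}).\tag{2.11}$$

The first bound follows from Eq. (2.8). The second is a form of Hecke's bound, which we derive to get the dependence on $K$.

Let $W(\mathbf y)=\phi_{\mathbf k}(\hat{\mathbf y})\psi(y)$, where $\psi$ is smooth, supported in $[1/2,2]$ and equal to 1 on $[1,\sqrt2]$. Then $\|W\|_{C^4}\lesssim K^4$. Consider

$$S(\alpha)=\sum_{\mathbf n}\varepsilon(\mathbf n)\,W(\mathbf n/\sqrt M)\,e^{2\pi i\alpha n^2}.$$

By Dirichlet's theorem, $\alpha$ is within $1/(d\sqrt M)$ of a reduced fraction with denominator $d\le\sqrt M$. Call the difference $\beta$ and put $t=\sqrt M/d\ge1$, so that $|\beta M|\le t$. Apply Poisson summation modulo $4d$. The complete quadratic Gauss sums that appear are $O(d^{3/2})$, so

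$$S(\alpha)\lesssim\Big(\frac Md\Big)^{3/2}\sum_{\mathbf c\in\mathbb Z^3}|I(\mathbf c)|,\qquad I(\mathbf c)=\int W(\mathbf y)\,e^{2\pi i(\beta My^2-t\mathbf c\cdot\mathbf y/4)}\,d\mathbf y.$$

We have $I(0)=0$, because $\phi_{\mathbf k}$ has mean zero. If $\mathbf c\ne0$ and $|\beta M|\le t|\mathbf c|/32$, four integrations by parts give $I\lesssim K^4(t|\mathbf c|)^{-4}$. Otherwise $|\mathbf c|<32$ and $|\beta M|>t/32$, and the Fresnel integral gives $I\lesssim|\beta M|^{-3/2}\|\hat W\|_1\lesssim K^4t^{-3/2}$. Hence $S(\alpha)\lesssim K^4M^{3/4}$ for all $\alpha$. Parseval's identity proves Eq. (2.11).

By Eqs. (2.9) and (2.11), the mean of $|\Psi|^2$ over $R$ is

$$\lesssim\sum_{M=2^j}\min(1,K^8M^{-1/2})\Big(1+\frac{\sqrt M}\rho\Big)(1+\delta\sqrt M)^{-8}\lesssim\log2K+\min\Big(1,\frac{K^8}\rho\Big)\log\rho\lesssim\log2K.$$

The same bound holds for the first two $\mathbf k$-derivatives of $\Psi$, since differentiating $\phi_{\mathbf k}$ preserves its mean and the bounds used. Sobolev's inequality on unit cubes then bounds the mean of $\sup_{k\le K}|\Psi|^2$ by $CK^3\log2K$. Summing over $K=2^j$ shows that $U=1+\max_{ab}\sup_{\mathbf k}|\Psi|/(1+k)^{7/4}$ has bounded mean square. ∎

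We next show that the main term of Eq. (2.10) dominates. Jarník [15] proved that the normalized error in the ordinary sphere problem has a divergent mean square. We need the stronger statement that a signed count is large for almost all radii. The device of conditioning on small primes is borrowed from work on random multiplicative functions [16].

**Lemma 2.** *$|\nu_1(R)|\to\infty$ for almost all $R$.*

*Proof.* The coset $\Lambda+(1,1,0)$ contains half of the points with $x,y$ odd and $z$ even, and $y\to-y$ exchanges the two halves. Such a point has $r^2=4n+2$ and $(-1)^{z/2}=(-1)^n$. Thus

$$R\,\nu_1=\frac16\sum_{4n+2\le R^2}(-1)^nr_3(4n+2).$$

Define

$$f(n)=\frac{(-1)^nr_3(4n+2)}{3\pi\sqrt{4n+2}},\qquad y(n)=\sum_{j\le n}f(j)\sqrt{\frac{4j+2}{4n+2}}.$$

It suffices to show that $\{n:|y(n)|\le M\}$ has density zero for each $M$.

*Step 1: Fourier expansion.* Counting lattice points in residue classes shows that $r_3(m)/(2\pi\sqrt m)$ has Fourier coefficient $(G/d)^3$ at each reduced fraction with denominator $d$. Here $G$ is a quadratic Gauss sum, and $|G|^2=d$, $0$ or $2d$ according as $d$ is odd, twice an odd number, or divisible by 4. The squared moduli of these coefficients add up to

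$$\frac43\cdot\frac{6\zeta(2)}{7\zeta(3)}=\frac{4\pi^2}{21\zeta(3)}.$$

By Eq. (2.8), this equals the mean square of the sequence. The Fourier series therefore converges in mean square.

The series factors into a part with odd denominators and a 2-adic density. For $m\equiv2\pmod4$ that density is $3/2$, as one sees by counting modulo 8 and lifting. Hence, in mean square,

$$f(n)=\sum_\theta c(\theta)e^{2\pi i\theta n},\qquad\theta=\frac a{2d},\quad d\text{ odd},\quad(a,2d)=1,\quad|c(\theta)|=d^{-3/2},$$

with $-d<a\le d$. The coefficients of $S_h(n)=\sum_{j=1}^hf(n+j)$ have modulus $d^{-3/2}|\sin\pi h\theta/\sin\pi\theta|$.

*Step 2: independent summands.* Let $N$ be large and $1\le h\le N$. The terms of $S_h$ with $d>N^{1.05}$ have total mean square at most $\sum_{d>N^{1.05}}d^{-3}\cdot2dh\lesssim N^{-0.05}$. The other terms form a real periodic function $Z(n)$, and we take $n$ uniform over a period.

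Let $\ell$ run over the primes in $(N^{0.9},N^{0.95}]$. Each remaining $d$ has at most one such prime factor. So $Z=Z_0+\sum_\ell Z_\ell$, where $Z_\ell$ collects the denominators $d=\ell d'$, with $d'\le N^{0.15}$.

Condition on $n$ modulo the part of the period that is prime to all $\ell$. This fixes $Z_0$. By the Chinese remainder theorem, the $Z_\ell$ become independent variables of mean zero. They are uniformly small:

$$Z_\ell\lesssim\sum_{d'\le N^{0.15}}(\ell d')^{-1/2}\log N=o(1).$$

*Step 3: their variance.* Conditionally, $Z_\ell=\sum_{\beta=1}^{\ell-1}A_\beta e^{2\pi i\beta n/\ell}$, with variance $\sum|A_\beta|^2$. Each frequency is uniquely $\beta/\ell$ plus a fraction with denominator $2d'$, and it contributes to that $A_\beta$.

Consider $\theta=1/(2d)$ with $d=\ell d_0$, where $d_0\le N^{0.025}$ is odd. Its coefficient has modulus at least $(2/\pi)d^{-1/2}|\sin(\pi h/2d)|$. Any other frequency with the same $\beta$ differs from $\theta$ by a nonzero fraction with denominator at most $2N^{0.2}$. Such a frequency is thus at least $N^{-0.2}/4$ from the integers. In particular, different $d_0$ give different $\beta$.

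There are at most $N^{0.3}$ of these other frequencies, and together they contribute at most $2\ell^{-3/2}N^{0.5}$ to $A_\beta$. Use $|x+y|^2\ge|x|^2/2-|y|^2$ and sum over the set $\mathcal Q$ of all the products $\ell d_0$. Whatever the conditioning, the total variance satisfies

$$V\ge\frac2{\pi^2}\sum_{d\in\mathcal Q}\frac{\sin^2(\pi h/2d)}d-O(N^{-0.7}).$$

By Mertens' theorem, $\sum_{\mathcal Q}1/d\asymp\log N$. Since $\max\mathcal Q\le N^{0.975}$, summing geometric series shows that the mean square of $\sum_{\mathcal Q}\cos(\pi h/d)/d$ over $h\le N$ is

$$\lesssim\sum_d\frac1{d^2}+\frac1N\sum_{d\ne\tilde d}\frac1{|d-\tilde d|}+\frac1N\sum_{d,\tilde d}\frac1{d+\tilde d}=o(1).$$

So $V\gtrsim\log N$ for all but $o(N)$ values of $h$. For these $h$, apply the Berry–Esseen theorem to $\sum_\ell Z_\ell$ and Chebyshev's inequality to the discarded terms. The set $\{n:|S_h(n)|\le2M+1\}$ then has upper density $O_M((\log N)^{-1/2})$.

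*Step 4: conclusion.* Let $\mathcal A=\{n:|y(n)|\le M\}$ have upper density $\alpha$. Since $f(n)\lesssim\sqrt n$, for fixed $h$ and $n\in\mathcal A$ we have $y(n+h)-y(n)=S_h(n)+o(1)$. If $n$ is large and both $n$ and $n+h$ lie in $\mathcal A$, it follows that $|S_h(n)|\le2M+1$. The Cauchy–Schwarz inequality, applied to $N^{-1}\sum_{i\le N}1_{\mathcal A}(n+i)$, gives

$$\alpha^2\le\frac1{N^2}\sum_{i,j\le N}\overline{\rm dens}\,\{n:\ n+i\in\mathcal A,\ n+j\in\mathcal A\}.$$

By Step 3 the right side tends to zero as $N\to\infty$. Hence $\alpha=0$. ∎

## III. RESULTS

We first determine the range of the interaction among ice states. Let $\sigma,\sigma'$ be ice states that differ at $n<\infty$ sites, and put $f=\sigma'-\sigma$. The exchange energy is the same in both, so their energy difference is

$$\Delta E=\tfrac12\sum_j(\sigma_j+\sigma'_j)\sum_if_iK_{ij}.\tag{3.1}$$

The proof below shows that the sum over $j$ converges absolutely. For another Hamiltonian $\tilde H$, let $\epsilon(\tilde H)$ be the supremum of $|\Delta E-\Delta\tilde E|/n$ over all such pairs of states. We say that $\tilde H$ has range $R$ if each of its terms involves only spins within distance $R$ of one another. Multi-spin terms are allowed, and no symmetry is required.

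**Theorem 1.**

*(a) There is a pair interaction*

$$K^{\rm oct}_{ij}=-\frac g{576}\,(\mathbf s_i\cdot\nabla)^3(\mathbf s_j\cdot\nabla)^3\frac1r\bigg|_{\mathbf r=\mathbf r_{ij}}+O(r_{ij}^{-9})=O(r_{ij}^{-7})\tag{3.2}$$

*that gives exactly the same $\Delta E$ as Eq. (2.1) for all pairs of ice states.*

*(b) No pair interaction that is $o(r^{-7})$ has this property.*

*(c) There are constants $c,C>0$ such that, for all $R\ge1$,*

$$cDR^{-4}\le\inf_{\tilde H\text{ of range }R}\epsilon(\tilde H)\le CDR^{-4}.$$

*Proof.* For a smooth function $\psi$, define the point dipole, the dumbbell of Ref. [9], and their difference:

$$P_i\psi=\mathbf s_i\cdot\nabla\psi(\mathbf r_i),\qquad B_i\psi=\psi(\mathbf r_i+\mathbf s_i/2)-\psi(\mathbf r_i-\mathbf s_i/2),\qquad O_i=P_i-B_i.$$

Taylor's formula gives

$$O_i\psi=-\tfrac1{24}(\mathbf s_i\cdot\nabla)^3\psi(\mathbf r_i)+O(\nabla^5\psi).\tag{3.3}$$

If $\tau$ sums to zero on every tetrahedron, then $\sum_i\tau_iB_i\psi=0$. This holds whenever $\tau$ has finite support, or $\tau$ is bounded and $\psi$ is summable over the tetrahedron centers.

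Choose a smooth radial function $\varphi$ equal to $1/r$ for $r\ge1$. Then $K_{ij}=gP_iP'_j\,\varphi(\mathbf r-\mathbf r')$ for $i\ne j$, where the prime means action on $\mathbf r'$. We may use this formula for $i=j$ too, since $f_i(\sigma_i+\sigma_i')=0$. Define

$$K^{\rm oct}_{ij}=g\,O_iO'_j\,\varphi(\mathbf r-\mathbf r').$$

Equation (3.3) gives Eq. (3.2).

Since $f$ obeys the ice rules, the function $\Phi(\mathbf r')=\sum_if_iP_i\varphi$ equals $\sum_if_iO_i\varphi$. It is therefore $O(r'^{-4})$, with gradient $O(r'^{-5})$. In particular it is summable, and $\sigma+\sigma'$ also obeys the ice rules. Hence

$$\Delta E=\frac g2\sum_j(\sigma_j+\sigma_j')P_j'\Phi=\frac g2\sum_j(\sigma_j+\sigma_j')O_j'\Phi=\frac12\sum_{ij}f_iK^{\rm oct}_{ij}(\sigma_j+\sigma'_j).$$

This proves (a). Cutting off $K^{\rm oct}$ at $R$ changes $\Delta E$ by at most $2n\max_i\sum_{r_{ij}>R}|K^{\rm oct}_{ij}|\lesssim nDR^{-4}$. This is the upper bound in (c).

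For the lower bounds we construct two distant bundles of flippable loops. Put

$$\mathbf v=(1,1,0),\qquad\mathbf w=(1,-1,0),\qquad\xi=x+y-1,\qquad\zeta=x-y.$$

The sites with even $z$ form chains along $\mathbf v$, and those with odd $z$ form chains along $\mathbf w$. Each tetrahedron contains two consecutive sites of one chain of each kind. Directing every chain head to tail, in either sense, therefore gives an ice state. Along a chain of direction $\mathbf t$, the vectors $\sigma_i\mathbf s_i$ alternate between $\mathbf t+\hat{\mathbf z}$ and $\mathbf t-\hat{\mathbf z}$.

Direct the $\mathbf v$-chains along $-{\rm sgn}(\zeta)\,\mathbf v$ and the $\mathbf w$-chains along ${\rm sgn}(\xi)\,\mathbf w$, with an arbitrary choice when the sign is zero. The $\mathbf v$-chains at $z=4l$ lie at $\zeta\in4\mathbb Z$. The $\mathbf w$-chains at $z=4l+1$ lie at $\xi\in4\mathbb Z$. Each chain of the first set meets each chain of the second in one tetrahedron.

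For $m\ge1$, the square with corners $(\xi,\zeta)=(\pm4m,\pm4m)$ in these two layers is thus a directed loop of $16m$ spins. Different loops share no spin, and flipping any set of them gives another ice state.

Let $\mathcal A$ be the union of the loops with $1\le m\le L$ and $1\le l\le L$. Let $\mathcal B$ be the union of those with $1\le m\le L$ and $2L<l\le3L$. Each bundle has $O(L^3)$ spins, and they are more than $4L$ apart. The energy of flipping both, minus the energies of flipping each alone, is

$$\mathcal I=4\sum_{i\in\mathcal A,\ j\in\mathcal B}\sigma_i\sigma_jK^{\rm oct}_{ij}.$$

To evaluate it, average Eq. (3.3) over two consecutive spins on a side of direction $\mathbf t$. To leading order the result is

$$-\tfrac1{24}(\mathbf t\cdot\nabla)\big[(\mathbf t\cdot\nabla)^2+3\partial_z^2\big]\psi,$$

which is a total derivative along the side. Only the corners survive the sum around a loop, and there the $\partial_z^2$ terms cancel. Since $\mathbf v\cdot\nabla=2\partial_\xi$ and $\mathbf w\cdot\nabla=2\partial_\zeta$,

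$$\sum_{i\in\rm loop}\sigma_iO_i\psi=\frac16\sum_{\alpha,\beta=\pm1}\alpha\beta\,(\partial_\xi^2-\partial_\zeta^2)\psi\Big|_{(\xi,\zeta,z)=(4\alpha m,\,4\beta m,\,4l)}+\text{error}.\tag{3.4}$$

The error is $O(|\nabla^3\psi|+L|\nabla^4\psi|+L|\nabla^5\psi|)$, with suprema taken near the loop.

Apply Eq. (3.4) in both variables of $1/|\mathbf r-\mathbf r'|$. The error is $O(L^{-6})$ for each of the $L^4$ pairs of loops. Now use

$$\frac1r=\int\frac{d^2k}{2\pi k}\,e^{i(k_xx+k_yy)-k|z|},$$

and write $k_xx+k_yy=k_\xi(x+y)+k_\zeta(x-y)$. We find

$$\mathcal I=\frac{16g}9\int\frac{d^2k}{2\pi k}\,(k_\xi^2-k_\zeta^2)^2\Big[\sum_{m=1}^L\sin(4mk_\xi)\sin(4mk_\zeta)\Big]^2\sum_{l,l'}e^{-4k(l'-l)}+O(gL^{-2}),$$

where $l$ and $l'$ run over the layers of $\mathcal A$ and $\mathcal B$. The integrand is nonnegative. After the rescaling $\mathbf k\to\mathbf k/L$ the sums become Riemann sums, and dominated convergence gives $L\mathcal I\to c_0D$ with $c_0>0$.

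For a pair interaction that is $o(r^{-7})$, the same combination of energies is $o(L^6\cdot L^{-7})=o(1/L)$. This proves (b).

For an interaction of range $R\le4L$, the combination vanishes. One of the three flips must then have an energy error of at least $\mathcal I/3$, while changing only $O(L^3)$ spins. Taking $L\asymp R$ large enough proves the lower bound in (c). ∎

The same identity holds for the mean-field matrix. Every term of $K-K^{\rm oct}=g(BP'+PB'-BB')\varphi$ contains a tetrahedron charge as a factor, so its Fourier transform vanishes between modes that obey the ice rules. On those modes $\mathcal J_\infty(\mathbf q)$ equals a constant minus the Fourier transform of $K^{\rm oct}$. Cutting off that sum gives an error $O(R^{-4})$, uniformly in $\mathbf q$. By contrast, Eq. (2.6) shows that cutting off the bare interaction lowers the ice modes at $q\ll1/R$ by about $0.987D$, however large $R$ is. This is the size of the downward spike at the zone center noted in Ref. [4].

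We now turn to the ordering wave vector. Parts (b) and (c) of the next theorem require a hypothesis on the untruncated spectrum.

> **(H)** The top eigenvalue of $\mathcal J_\infty(\mathbf X)$ is the ice doublet, strictly above the other doublet. For some $c>0$, $\lambda_\infty(\mathbf q)\le\lambda_\infty(\mathbf X)-c\,{\rm dist}(\mathbf q)^2$, where dist is the distance to the nearest X point. Finally, $\lambda_\infty(\mathbf X)>\lambda_\Gamma+0.086D$.

This is a quantitative form of the numerical picture in Refs. [4,6,10], where the maximum is found at X and the quasi-flat bands are reported to be about $0.17D$ wide [10]. We do not prove (H). Part (a) does not use it.

Let $k_*\approx3.342$ be the position of the global maximum of $j_2$ on $[0,\infty)$. We have $j_2(k_*)\approx0.307$ and $\min j_2\approx-0.140$.

**Theorem 2.** *Fix $D>0$ and $J_{\rm nn}$.*

*(a) For almost all sharp cut-offs $R$, the X points are not ordering wave vectors. More precisely, $R^2[T_c(R)-\lambda_R(\mathbf X)]\to+\infty$ for almost all $R$.*

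*(b) Assume (H). Then $R\,{\rm dist}(\mathbf q_{\rm ord})\to k_*$ for almost all $R$.*

*(c) Assume (H), and replace the sharp cut-off by a factor $\chi(r/R)$. Here $\chi$ is smooth and nonincreasing, equals 1 on $[0,1/2]$ and vanishes beyond 1. Then, for every sufficiently large $R$, the ordering wave vectors are exactly the X points.*

*Proof.* Put $\nu=|\nu_0|+|\nu_1|$. By Lemma 2 and Chebyshev's inequality for $U$, we have $U^8=o(\nu)$ for almost all $R$. We restrict to these radii in (a) and (b).

*(a)* One of the two vectors $u=(1,0,0,\mp1)/\sqrt2$ is a top eigenvector of $\mathcal J_R(\mathbf X)$. Since $\mathbf s_0=\mathbf v+\hat{\mathbf z}$ and $\mathbf s_3=-\mathbf v+\hat{\mathbf z}$, the main term of Eq. (2.10) has expectation $g\,j_2(k)\,\hat{\mathbf k}\cdot\mathsf M\hat{\mathbf k}$ in $u$, where

$$\mathsf M=-(\nu_0\pm\nu_1)(3\mathbf v\mathbf v^T-2)-(\nu_0\mp\nu_1)(3\hat{\mathbf z}\hat{\mathbf z}^T-1).$$

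The two matrices in parentheses are traceless and linearly independent. So the largest eigenvalue $\mu$ of $\mathsf M$ is positive and comparable to $\nu$, and the smallest is at least $-2\mu$.

Choose $\mathbf k$ of length $k_*$ along the top eigenvector of $\mathsf M$. The function $u^T\mathcal J_\infty u$ is smooth and even about $\mathbf X$, so it changes by $O(R^{-2})$ between $\mathbf X$ and $\mathbf X+\mathbf k/R$. Apply Lemma 1 at $\mathbf k$ and at $0$, noting that $j_2(0)=0$. The variational principle gives

$$R^2\big[\lambda_R(\mathbf X+\mathbf k/R)-\lambda_R(\mathbf X)\big]\ge g\mu\,j_2(k_*)-O(U).\tag{3.5}$$

The right side tends to $+\infty$, which proves (a).

*(b)* By Eq. (2.6), $\lambda_R\to\lambda_\infty$ uniformly outside any neighborhood of the zone center. Equation (2.7) and (H) exclude a maximum near the zone center. Hence $\mathbf q_{\rm ord}$ approaches the X points, and by symmetry we may write $\mathbf q_{\rm ord}=\mathbf X+\mathbf k/R$ with $k=o(R)$.

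Near $\mathbf X$, the top two eigenvalues of $\mathcal J_\infty$ are separated from the others by a fixed gap. Their spectral projector is $\Pi+O(k/R)$, where $\Pi$ projects on the ice doublet. Let $E=\mathcal J_R-\mathcal J_\infty$, which is $O(1/R)$ in this region. Perturbation theory gives

$$\lambda_R\le\lambda_\infty+\lambda_{\max}(E|_\Pi)+O\big(\|E\|\,k/R+\|E\|^2\big),$$

where $E|_\Pi$ is the $2\times2$ compression of $E$ to the doublet.

The main term of Eq. (2.10) is diagonal on the doublet. Its second diagonal entry is obtained from the first by replacing $\mathbf v$ with $\mathbf w$, which does not change the eigenvalues of $\mathsf M$. Using (H), Lemma 1 and the boundedness of $kj_2(k)$, we obtain

$$R^2\big[\lambda_R(\mathbf X+\mathbf k/R)-\lambda_\infty(\mathbf X)\big]\le g\mu\max\{j_2(k),-2j_2(k)\}+O(\nu/R)+CU(1+k)^{7/4}-ck^2.$$

Uniformly in $k$, the last two terms together are at most $C'U^8=o(\mu)$. On the other hand, Eq. (3.5) and Lemma 1 at $k=0$ show that the left side is at least $g\mu[j_2(k_*)-o(1)]$ at a maximizer. Since $-2j_2<0.29<j_2(k_*)$ everywhere, it follows that $j_2(k)\to j_2(k_*)$. Hence $k\to k_*$.

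*(c)* The smooth cut-off is an average of sharp ones with probability density $-\chi'$. In Eq. (2.5), $\langle F\rangle$ is now a rapidly decreasing function of $pR$, as are its derivatives. The matrix therefore converges to $\mathcal J_\infty$, with all derivatives, away from $\Lambda^*$. Equation (2.7) still holds, because an average of $F$ obeys the same bounds as $F$. So the maximum again approaches the X points.

Write $\boldsymbol\kappa=\mathbf q-\mathbf X$. The diagonal entries of the doublet block are even in $\boldsymbol\kappa$. The off-diagonal entry is even under the rotation $(\kappa_x,\kappa_y)\to(-\kappa_x,-\kappa_y)$ and odd under the mirror $\kappa_x\leftrightarrow\kappa_y$. The block thus has no linear term. Second order degenerate perturbation theory gives, uniformly for large $R$,

$$\lambda(\mathbf X+\boldsymbol\kappa)=\lambda(\mathbf X)+\lambda_{\max}\big(Q_R(\boldsymbol\kappa)\big)+O(\kappa^3),$$

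where $Q_R$ is a $2\times2$ matrix of quadratic forms and $Q_R\to Q_\infty$. By (H), $\lambda_{\max}(Q_\infty)\le-c\kappa^2$. So $\mathbf X$ is the strict maximum in a fixed neighborhood once $R$ is large. ∎

## IV. DISCUSSION

Theorem 1 is our main result on self-screening. The $r^{-5}$ remainder of the dumbbell model [9] is a cross term between a dumbbell and an octupole. It contains a tetrahedron charge and so drops out on ice states, leaving only the interaction between two octupoles. Cutting off an $r^{-5}$ remainder, as in Ref. [8], guarantees an accuracy $O(R^{-2})$. Cutting off $K^{\rm oct}$ gives $O(R^{-4})$, and no interaction of the same range does better. In particular, no finite range exchange can restore the ice degeneracy exactly.

Equation (3.4) also shows why the exponential screening of chain states [10] does not extend to all ice states. Along a straight chain the octupole density is a total derivative, but each corner of a loop carries a quadrupole. The theorem fixes the range of the residual interaction. It does not compute the bandwidth, which also depends on short distance couplings.

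Theorem 2 qualifies the conclusion of Ref. [4] that truncation artifacts are a problem of the first hundred or so neighbors. Away from the zone center the spectrum does converge. But its ripples have height of order $\nu/R^2$ on a wave vector scale $1/R$, so their curvature does not decrease with $R$. By Lemma 2 it typically grows, and it overcomes the curvature of the band. Under (H), the soft mode is then the X-point structure modulated with wavelength $2\pi R/k_*\approx1.88R$. Part (c) shows that the sharp edge of the cut-off is responsible, since a smooth interaction of the same range gives the correct wave vector.

Our proof gives no useful rate for the limit in part (b), and we do not claim that the value $3.342$ is reached at radii used in simulations. Theorem 2 also concerns the first mean-field instability. It does not assert that the Ising ground state of the truncated model is modulated.

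In conclusion, the dipolar interaction acts on ice states as an $r^{-7}$ interaction, and this exponent is exact. A sharp truncation of the bare interaction nevertheless moves the mean-field ordering wave vector off X for almost every $N_c$. It would be interesting to know whether infinitely many exceptional cut-offs exist, and how rare they are.

## References

[1] M. J. Harris, S. T. Bramwell, D. F. McMorrow, T. Zeiske and K. W. Godfrey, Phys. Rev. Lett. **79**, 2554 (1997).

[2] A. P. Ramirez, A. Hayashi, R. J. Cava, R. Siddharthan and B. S. Shastry, Nature **399**, 333 (1999).

[3] B. C. den Hertog and M. J. P. Gingras, Phys. Rev. Lett. **84**, 3430 (2000).

[4] M. J. P. Gingras and B. C. den Hertog, Can. J. Phys. **79**, 1339 (2001); arXiv:cond-mat/0012275.

[5] R. G. Melko, B. C. den Hertog and M. J. P. Gingras, Phys. Rev. Lett. **87**, 067203 (2001).

[6] M. Enjalran and M. J. P. Gingras, Phys. Rev. B **70**, 174426 (2004); R. G. Melko and M. J. P. Gingras, J. Phys.: Condens. Matter **16**, R1277 (2004).

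[7] T. Yavors'kii, M. J. P. Gingras and M. Enjalran, arXiv:cond-mat/0611531.

[8] S. V. Isakov, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **95**, 217201 (2005).

[9] C. Castelnovo, R. Moessner and S. L. Sondhi, Nature **451**, 42 (2008).

[10] P. A. McClarty, O. Sikora, R. Moessner, K. Penc, F. Pollmann and N. Shannon, Phys. Rev. B **92**, 094418 (2015); arXiv:1410.0451.

[11] J. N. Reimers, A. J. Berlinsky and A.-C. Shi, Phys. Rev. B **43**, 865 (1991).

[12] M. Neumann, Mol. Phys. **50**, 841 (1983).

[13] S. K. K. Choi, A. V. Kumchev and R. Osburn, Int. J. Number Theory **1**, 161 (2005); arXiv:math/0502007.

[14] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[15] V. Jarník, Časopis Pěst. Mat. Fys. **69**, 148 (1940); see also T. A. Hulse, C. I. Kuan, D. Lowry-Duda and A. Walker, arXiv:1703.10347.

[16] A. J. Harper, J. Reine Angew. Math. **678**, 95 (2013).
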